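\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\mMod}{\text{\rm-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cubist algebras by staircases and spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chuang and Turner that the Cubist algebras $U_\X$ and $V_\X$ are quasi-hereditary and Koszul dual, that $U_\X$ is symmetric, and that flips of the tiling induce derived equivalences. Cellular bases come from the fact that an increasing lattice path leaves an order ideal at most once. The symmetrising form is an alternating sum of characters of spinor modules, one for each cube beneath the tiling. A flip deletes one term of this sum.
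\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two bases and a trace}
How much must one know about a rhombohedral tiling in order to understand its Cubist algebras?

A Cubist subset $\X\subset\Z^r$ is the set of lattice points on the surface of an infinite stack of $r$-cubes. J.~Chuang and W.~Turner \cite{CT} attach to it two graded algebras $U_\X$ and $V_\X$ and a partial order $\preceq$. To each $x\in\X$ they attach a facet $\lambda x$ and a cone $\mu x$. The definitions are recalled in \S\ref{s:comb} and \S\ref{s:def}. Their structure theorem is as follows.

\begin{theorem}[{\cite[\S\S5--8]{CT}}]\label{main}
Let $\X\subset\Z^r$ be Cubist, with $r\geq1$, and let the ground field $k$ be arbitrary.
\begin{enumerate}
\item $U_\X$ is symmetric and super-symmetric. Its indecomposable projective modules have Loewy length $2r-1$.
\item $U_\X\mMod$ and $V_\X\mMod$ are graded highest weight categories, for $\preceq$ and its opposite respectively. The standard modules at $x$ have bases indexed by $\lambda x$ and $\mu x$ respectively. Both algebras have homogeneous cellular bases, consisting of products of two shortest paths.
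\item $U_\X$ and $V_\X$ are Koszul, and Koszul dual to each other. The standard modules of both have linear projective resolutions. The global dimension of $V_\X$ is $2r-2$.
\item If $\X'$ is obtained by removing one cube from the stack, then explicit two-term tilting complexes give an equivalence $D^b(U_{\X'}\mMod)\simeq D^b(U_\X\mMod)$.
\end{enumerate}
\end{theorem}

Permuting the coordinates permutes the Cubist subsets and induces isomorphisms of their algebras. So (2) and (3) hold for all $r!$ conjugates of the order.

We prove the four parts as Theorems~\ref{symmetric}, \ref{hw}, \ref{koszul} and~\ref{flip}. There are three ingredients.
\begin{itemize}
\item {\bf Staircases.} An increasing lattice path leaves the stack at most once. This gives the vertex-facet bijection, a spanning set for $U_\X$, and a basis for $V_\X$.
\item {\bf A lexicographic order on facets.} In this order $\lambda x$ is the first facet to contain $x$, and the last to contain the opposite corner.
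\item {\bf A trace.} Each cube of the stack carries a spinor module, and the alternating sum of their characters descends to $U_\X$. A single triangular matrix then shows both that the spanning set is a basis and that the trace is non-degenerate. The same trace identifies the endomorphism ring in part (4).
\end{itemize}

Beyond elementary commutative and homological algebra we quote two general results, both stated in \S\ref{s:prelim}: the description of the Yoneda algebra of a Koszul algebra, and Rickard's Morita theorem. No result of \cite{CT} is assumed. The application to blocks of symmetric groups in \cite[\S11]{CT} takes Theorem~\ref{main} as an input, and we do not revisit it.

\subsection{The case $r=3$: a corner}
For $r=3$ the algebras $U_\X$ are the rhombal algebras of M.~Peach \cite{Peach}. Take the stack $\Z^3_{\leq0}$. Three rhombi meet at the origin, namely $\lambda x$ for $x=0$, $-\ep_1$, $-\ep_1-\ep_2$. The round trips from the origin to these three points are, up to sign, the powers $1,c,c^2$ of a loop $c$ of length two. The round trips to the opposite corners of the same rhombi are $c^2,c,1$. Only one cube of the stack touches the origin, and the trace reads off the coefficient of $c^2$. So the two lists are dual bases up to sign. In general the pairing between them is triangular, which is all we need.

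\subsection{Earlier work}
The proof in \cite{CT} starts from a matrix identity, obtained by an induction on $r$ with four cases, and deduces the quasi-heredity of $V_\X$ numerically. For Koszulity it approximates $\X$ by sets with finite intervals and passes to finite-dimensional subquotients. The Koszul dual is identified through a recollement. Symmetry comes afterwards, from the topology of the tiling, a comparison of signs across adjacent facets, and all $r!$ highest weight structures. For flips, the endomorphism ring is found by checking generators and relations. None of these steps occurs below, and the matrix identity becomes Corollary~\ref{formulae}.

We keep several things from \cite{CT}: the sets $\lambda x$ and $\mu x$, the two cellular bases (obtained there as a consequence of quasi-heredity), the Koszul complex of Lemma~\ref{resolution}, the tilting complexes, and the device of counting dimensions across a flip in both directions. A truncated spinor module appears in \cite[\S8.1]{CT}.

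Turner \cite{Turner} has extended the construction to other tilings. Related algebras were attached to hyperplane arrangements by Braden, Licata, Proudfoot and Webster \cite{BLPW}, and to oriented matroid programs by Kowalenko and Mautner \cite{KM}. Our staircases play the part of linear programming in those papers, and our rewriting of paths is in the spirit of \cite{BLPW}. For periodic arrangements, Koszulity was proved by McBreen and Webster \cite{MW}. \v{S}penko and Van den Bergh \cite{SV} gave a short proof, which starts from a tilting bundle on a hypertoric variety; a general Cubist subset is not periodic. Eberhardt and Mautner \cite{EM} prove a Koszul duality for normal crossing affine oriented matroids, between a different pair of algebras. We know of no proof of Theorem~\ref{main} other than the original one.

The links of vertices of $\X$ are Bier spheres, which are known to be shellable \cite{BPSZ}. Pairing a shelling with its reverse is a familiar way to see Poincar\'e duality for toric varieties \cite[\S5.2]{Fulton}, and this is the model for our triangular matrix.

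\section{Staircase combinatorics}\label{s:comb}

\subsection{Cubist subsets and exits}
Order $\Z^r$ coordinatewise by $\leq$, and let $\ep_1,\dots,\ep_r$ be its standard basis. We write $\ep_J=\sum_{j\in J}\ep_j$, with abbreviations such as $\ep_{<i}=\sum_{j<i}\ep_j$. Put $x[n]=x+n\ep_{\leq r}$ and $d(x,y)=\sum_j|x_j-y_j|$. A \emph{box} is an interval $[u,v]$ with $u\leq v$. It is a \emph{cube} if $v\leq u[1]$, and a \emph{facet} if it is a cube of dimension $r-1$.

Fix a nonempty proper ideal (lower set) $\X^-$ of $\Z^r$. The associated \emph{Cubist subset} is
\[
\X=\{x\mid x\in\X^-,\ x[1]\notin\X^-\}.
\]
Thus $[u,v]\subseteq\X$ if and only if $v\in\X^-$ and $u[1]\notin\X^-$.

Every unit step upwards in $\Z^r$ has the form $x+\ep_{<i}\to x+\ep_{\leq i}$ for a unique pair $(x,i)$. We name the step by this pair, and call it an \emph{exit} if it begins in $\X^-$ and ends outside $\X^-$. Likewise every facet is $[x-\ep_{>i},x+\ep_{<i}]$ for a unique pair $(x,i)$, and it lies in $\X$ exactly when $(x,i)$ is an exit.

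For $s\leq t$, the \emph{staircase} from $s$ to $t$ is the path which raises the first coordinate from $s_1$ to $t_1$, then the second from $s_2$ to $t_2$, and so on. Its steps are the pairs $(x,i)$ with
\begin{equation}\label{steps}
x_j=t_j-1\ \ (j<i),\qquad s_i\leq x_i\leq t_i-1,\qquad x_j=s_j\ \ (j>i).
\end{equation}
If $s\in\X^-$ and $t\notin\X^-$, then exactly one of these is an exit, because $\X^-$ is an ideal.

\subsection{Vertices and facets}
If $(x,i)$ is an exit, then $x\in\X$. Conversely, if $x\in\X$, the staircase from $x$ to $x[1]$ shows that $(x,i)$ is an exit for exactly one $i=i(x)$.

\begin{definition}
For $x\in\X$ and $i=i(x)$, put
\begin{gather*}
\lambda x=[x-\ep_{>i},\,x+\ep_{<i}],\qquad \bar x=x+\ep_{<i}-\ep_{>i},\\
\mu x=\{y\in\X\mid y_j\leq x_j\text{ for }j<i,\ \ y_j\geq x_j\text{ for }j>i\}.
\end{gather*}
\end{definition}

So $\lambda$ is a bijection from $\X$ to the set of facets in $\X$, and $\bar x$ is the corner of $\lambda x$ opposite to $x$.

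To a facet with centre $m\in\mathbb{R}^r$ and constant $i$th coordinate we assign the \emph{key}
\[
(m_r,\dots,m_{i+1},\,m_i,\,-m_{i-1},\dots,-m_1).
\]
The only integer entry is $m_i$, so the key determines the facet. Let $\sqsubseteq$ be the total order on facets given by comparing keys lexicographically.

\begin{lemma}\label{order}
Let $x\in\X$ and let $F$ be a facet in $\X$. If $x\in F$, then $\lambda x\sqsubseteq F$. If $\bar x\in F$, then $F\sqsubseteq\lambda x$.
\end{lemma}

\begin{proof}
Let $i=i(x)$ and let $m$ be the centre of $F$. The key of $\lambda x$ is
\[
(x_r-\tfrac12,\dots,x_{i+1}-\tfrac12,\ x_i,\ -x_{i-1}-\tfrac12,\dots,-x_1-\tfrac12).
\]
Suppose that $x\in F$ and that $F$ has a smaller key, the first difference being in the entry of index $j$. The earlier entries agree, so this entry of the key of $F$ is $m_j$ if $j\geq i$, and $-m_j$ if $j<i$. As $|m_j-x_j|\leq\frac12$, we must have $j=i$, and $m_l=x_l-\frac12$ for all $l\geq i$. Hence $F$ contains $x-\ep_{\geq i}=(x+\ep_{<i})[-1]$. This point is not in $\X$, a contradiction.

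The key of $\lambda x$ can also be written
\[
(\bar x_r+\tfrac12,\dots,\bar x_{i+1}+\tfrac12,\ \bar x_i,\ -\bar x_{i-1}+\tfrac12,\dots,-\bar x_1+\tfrac12).
\]
By the same reasoning, a facet through $\bar x$ with a larger key contains $\bar x+\ep_{\geq i}=x+\ep_{\leq i}$, which is not in $\X$.
\end{proof}

In particular $y\in\lambda x$ implies $\lambda y\sqsubseteq\lambda x$. So the relations $y\preceq x$, for $y\in\lambda x$, generate a partial order $\preceq$ on $\X$.

\subsection{Cubes and boxes}

\begin{lemma}\label{box}
\begin{enumerate}
\item Every cube $C\subseteq\X$ has a vertex $x$ such that $C\subseteq\lambda x$. This vertex is the greatest element of $C$ for $\preceq$.
\item Every box $B=[u,v]$ which meets $\X$ contains exactly one $x\in\X$ such that $x_j=v_j$ for $j<i(x)$ and $x_j=u_j$ for $j>i(x)$. This point is the least element of $B\cap\X$ for $\preceq$.
\end{enumerate}
\end{lemma}

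\begin{proof}
(1) Write $C=[u,v]$, and let $(x,i)$ be the exit on the staircase from $v$ to $u[1]$. By \eqref{steps}, $x_j=u_j$ for $j\leq i$ and $x_j=v_j$ for $j\geq i$. So $x\in C\subseteq\lambda x$.

(2) By \eqref{steps}, the conditions on $x$ say that $(x,i(x))$ is the exit on the staircase from $u$ to $v[1]$. Any other $w\in B\cap\X$ has a neighbour in $B$ of the form $w+\ep_j$ with $j<i(w)$, or $w-\ep_j$ with $j>i(w)$. This neighbour lies in $\lambda w$. So $x$ is the only minimal element of the finite poset $B\cap\X$.
\end{proof}

\section{Algebraic preliminaries}\label{s:prelim}

The ideas in this section are standard. We prove the three lemmas because our posets are infinite, and may have infinite intervals.

Let $A=\bigoplus_{x,y}e_xAe_y$ be a non-negatively graded $k$-algebra. We assume that the orthogonal idempotents $e_x$ form a basis of $A_0$, that each $e_xA_n$ is finite dimensional, and that $A$ has a graded anti-involution $\omega$ fixing every $e_x$. Modules are graded left modules $M=\bigoplus e_xM$, and $M\sh n_m=M_{m-n}$. Twisting by $\omega$ gives a right module $M^\omega$. The category $A\mMod$ consists of the modules which are bounded below and have all $e_xM_n$ finite dimensional. Let $L(x)$ be the simple top of $Ae_x$. A module is \emph{linear} if the $n$th term of its minimal projective resolution is generated in degree $n$, for all $n$. The algebra is \emph{Koszul} if every $L(x)$ is linear.

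Given a partial order $\trianglelefteq$ on the indices, the \emph{standard module} $\Delta(x)$ is the quotient of $Ae_x$ by $\sum_{w\triangleright x}Ae_wAe_x$. Following \cite{CT}, we call $A\mMod$ a \emph{highest weight category} if $e_y\Delta(x)=0$ unless $y\trianglelefteq x$, and the kernel of $Ae_x\to\Delta(x)$ is filtered by shifts of modules $\Delta(w)$ with $w\triangleright x$. Filtrations are indexed by totally ordered sets, and are finite in each degree.

Our first lemma is the usual passage from a standard basis to quasi-heredity; compare \cite{DR,GL}.

\begin{lemma}\label{cell}
Suppose given, for each $x$, a set of indices $N(x)\ni x$ and homogeneous elements $g_{yx}\in e_yAe_x$ for $y\in N(x)$, with $g_{xx}=e_x$. Put $g^x_{yz}=g_{yx}\,\omega(g_{zx})$ for $y,z\in N(x)$. Assume that
\begin{enumerate}
\item[(a)] the elements $g^x_{yz}$ form a basis of $A$;
\item[(b)] each ideal $Ae_wA$ lies in the span of the $g^x_{yz}$ with $x\trianglerighteq w$.
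\end{enumerate}
Then this basis is cellular, $\Delta(x)$ has basis $\{g_{yx}\mid y\in N(x)\}$, and $A\mMod$ is a highest weight category.
\end{lemma}

\begin{proof}
For an upper set $\Omega$, the ideal $I_\Omega=\sum_{w\in\Omega}Ae_wA$ has basis $\{g^x_{yz}\mid x\in\Omega\}$, by (a) and (b). Applying (b) to $g^x_{yx}\in Ae_yA$ shows that $y\trianglelefteq x$ for $y\in N(x)$. So the basis elements $g^w_{yx}$ of $Ae_x$ all have $w\trianglerighteq x$, and those with $w=x$ give a basis of $\Delta(x)$. If $x$ is minimal in $\Omega$, multiplication induces a bimodule map
\begin{equation}\label{sections}
\Delta(x)\otimes_k\Delta(x)^\omega\longrightarrow I_\Omega/I_{\Omega\setminus\{x\}}.
\end{equation}
It takes a basis to a basis, so it is an isomorphism. Together with $\omega(g^x_{yz})=g^x_{zy}$, this is cellularity.

Refining $\trianglelefteq$ to a total order gives a chain of ideals of $A$ with sections \eqref{sections}. Multiplying on the right by $e_z$ filters $Ae_z$ by the modules $\Delta(x)\sh{\deg g_{zx}}$ with $z\in N(x)$. The top section is $\Delta(z)$, and the others have $x\triangleright z$.
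\end{proof}

For finite-dimensional algebras the next statement is due to \'Agoston, Dlab and Luk\'acs \cite{ADL}. See also \cite{Zhou} for the use of such filtrations in connection with Koszulity.

\begin{lemma}\label{adl}
In the situation of Lemma~\ref{cell}, if every $\Delta(x)$ is linear, then $A$ is Koszul.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be minimal projective resolutions of $L(y)^\omega$ and $L(z)$. The complex $P\otimes_AA\otimes_AP'$ is finite dimensional in each internal degree. The chain of ideals above filters it, with sections
\[
(P\otimes_A\Delta(x))\otimes_k(\Delta(x)^\omega\otimes_AP').
\]
By linearity and the K\"unneth formula, the $n$th homology of each section lies in internal degree $n$. The same is therefore true of $\Tor^A_n(L(y)^\omega,L(z))$, for all $y$. So $L(z)$ is linear.
\end{proof}

The \emph{quadratic dual} $A^!$ of a path algebra with quadratic relations has the same quiver and the orthogonal space of relations, where paths of length two are declared orthonormal. Put
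\[
E(M)=\bigoplus_{y,m,n}\Ext_A^n(M,L(y)\sh m),
\]
graded by $n$. This is a module over the Yoneda algebra $E(A_0)$. We quote the following fact: \emph{if $A$ is Koszul, then $A$ is quadratic, and $E(A_0)\cong A^!$ by a graded isomorphism respecting the idempotents.} See \cite[\S2.3, \S2.10]{BGS}, and \cite{MOS} for infinite quivers. The opposite algebra in the usual statement is absorbed by $\omega$. The next argument goes back to Green and Mart\'{\i}nez-Villa \cite{GM}.

\begin{lemma}\label{linear}
If $A$ is Koszul and $M$ is finitely generated and linear, then $E(M)$ is a linear $E(A_0)$-module.
\end{lemma}

\begin{proof}
Consider $0\to M_{\geq1}\to M\to M_0\to0$. The restriction map from $\Ext^n(M,L(y)\sh m)$ to $\Ext^n(M_{\geq1},L(y)\sh m)$ is zero, since its source vanishes unless $m=n$ and its target vanishes unless $m>n$. With $M'=M_{\geq1}\sh{-1}$, the long exact sequence becomes
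\[
0\to E(M')\sh1\to E(M_0)\to E(M)\to0.
\]
As $M_0$ is linear, the injection shows that $M'$ is linear. The middle term is projective and generated in degree zero. Now repeat with $M'$.
\end{proof}

Finally we quote Rickard's theorem \cite{Rickard}, in its form for graded algebras with many idempotents \cite[\S9]{Keller}.

\begin{theorem}\label{rickard}
Let $\{\Gamma_t\}$ be bounded complexes of finitely generated projective $A$-modules. Suppose that $\Hom(\Gamma_s\sh n,\Gamma_t[m])=0$ in the homotopy category whenever $m\neq0$, and that every $Ae_x$ lies in the triangulated category generated by the $\Gamma_t\sh n$. Let $\EE=\bigoplus_{s,t,n}\Hom(\Gamma_s\sh n,\Gamma_t)$, graded by $n$, with maps composed from left to right. Then there is a triangle equivalence between the derived categories of graded modules over $\EE$ and over $A$, which commutes with grading shifts and takes $\EE e_t$ to $\Gamma_t$.
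\end{theorem}

\section{Definitions}\label{s:def}

Let $R$ be the algebra with generators $a_j,b_j$ $(1\leq j\leq r)$ and the following relations: each generator has square zero, generators with different indices anticommute, and
\[
c=a_jb_j+b_ja_j
\]
is independent of $j$. The element $c$ is central, since $a_jc=a_jb_ja_j=ca_j$, and likewise for $b_j$. Let
\[
\Pi=k[\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r],\qquad
\gamma_j=\alpha_j\beta_j,\qquad \delta=\sum_j\gamma_j,\qquad \Lambda=\Pi/(\delta).
\]
The algebras $R$ and $\Lambda$ are quadratic duals. Indeed, the tensors orthogonal to all commutators are spanned by squares and anticommutators. Such a tensor is orthogonal to $\delta$ when the coefficients of the $a_jb_j+b_ja_j$ sum to zero.

All generators have degree one. Give $a_j,\alpha_j$ the \emph{weight} $\ep_j$ and $b_j,\beta_j$ the weight $-\ep_j$, and denote weight spaces by subscripts in $\Z^r$.

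\begin{definition}
The algebras $U_r$ and $V_r$ have orthogonal idempotents $e_x$ and $f_x$ $(x\in\Z^r)$, and are the direct sums of the spaces
\[
e_yU_re_z=R_{z-y},\qquad f_yV_rf_z=\Lambda_{z-y},
\]
with multiplication inherited from $R$ and $\Lambda$. The \emph{Cubist algebras} are
\[
U=U_\X=U_r\Big/\sum_{x\notin\X}U_re_xU_r,\qquad V=V_\X=\bigoplus_{y,z\in\X}f_yV_rf_z.
\]
\end{definition}

A starting point and a word in the generators, read from left to right, describe a path in $\Z^r$. In this way one recovers the quivers and relations of \cite[\S4]{CT}. Reversal of paths defines the anti-involution $\omega$ on all four algebras.

Let $q_{yz}\in e_yU_re_z$ be the shortest path from $y$ to $z$ which adjusts the coordinates in increasing order of index. Every other shortest path equals $\pm q_{yz}$, so $\omega(q_{zy})=\pm q_{yz}$. Let $p_{yz}$ be the monomial of least degree in $\Pi_{z-y}$, or its image in $f_yV_rf_z$. The monomials of weight $z-y$ are the products of $p_{yz}$ with monomials in the $\gamma_j$.

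\section{Symmetry}

\subsection{Straightening paths}
The \emph{hull} of a path is the smallest box containing it. Steps in different directions anticommute in $U_r$, and interchanging them does not alter the hull. Such interchanges can make the path visit any prescribed point of its hull: cut the subword in each direction at a moment when that coordinate has the prescribed value, and perform all the initial parts first.

Suppose that a path is nonzero in $U$. Then its subword in each direction $j$ alternates between $a_j$ and $b_j$, so its hull is a cube. By the previous paragraph, \emph{this cube lies in $\X$}. We call the vertex given by Lemma~\ref{box}(1) the \emph{peak} of the path.

\begin{lemma}\label{span}
In $U$, a path from $y$ to $z$ which visits $w$ is a linear combination of the elements $q_{yx}q_{xz}$ with $y,z\in\lambda x$ and $x\succeq w$.
\end{lemma}

\begin{proof}
Assume that the path is nonzero. Let $x$ be its peak and $i=i(x)$. Then $y,z,w\in\lambda x$. Rearrange the path to visit $x$. Since its subwords alternate, it equals
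\[
\pm\, q_{yx}\,\ell_1\cdots\ell_n\,q_{xz},
\]
where each $\ell_m$ runs from $x$ along an edge of $\lambda x$ and back. If $n=0$ we are done.

Otherwise $\ell_1$ is one of $a_jb_j$, $b_ja_j$ for some $j\neq i$. Let $\ell'$ be the other, and substitute
\[
\ell_1=a_ib_i+b_ia_i-\ell'.
\]
Each of the three resulting paths visits $x$ and leaves $\lambda x$. So it is zero, or has a peak $x'\succ x$. Only finitely many facets contain $y$, so the process terminates.
\end{proof}

\subsection{The trace}
Let $S$ be the free $k[c]$-module on symbols $s_J$, for $J\subseteq\{1,\dots,r\}$. Put
\[
s_Jb_j=\pm s_{J\cup\{j\}}\quad(j\notin J),\qquad s_Ja_j=\pm c\,s_{J\setminus\{j\}}\quad(j\in J),
\]
with sign $(-1)^{\#\{l\in J\,\mid\, l>j\}}$, and let the remaining products be zero. Thus $b_j$ is exterior multiplication and $a_j$ is $c$ times contraction. This makes $S$ a right $R$-module, the usual spinor module. We grade it by $\deg c^ns_J=2n+|J|$.

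For $w\in\Z^r$, placing $s_J$ at the vertex $w-\ep_J$ turns $S$ into a right $U_r$-module $S_w$, supported on the $r$-cube $[w[-1],w]$.

\begin{definition}
For $u\in U_r$, let $\chi_w(u)$ be the coefficient of $c^{r-1}$ in the trace of $u$ on the free $k[c]$-module $S_w$. With $\sgn(w)=(-1)^{w_1+\dots+w_r}$, put
\begin{equation}\label{tau}
\tau(u)=\sum_{w\in\X^-}\sgn(w)\,\chi_w(u).
\end{equation}
\end{definition}

The sum is finite, and $\tau(uv)=\tau(vu)$. A path is killed by $\tau$ unless it is closed and has length $2r-2$.

\begin{lemma}\label{trace}
The map $\tau$ factors through $U$. It takes the value $\pm1$ on any closed path of length $2r-2$ whose hull is a facet in $\X$.
\end{lemma}

\begin{proof}
We have $\tau(ue_xv)=\tau(e_xvue_x)$. So for the first claim it suffices to show that $\tau$ kills a closed path of length $2r-2$ based at $x\notin\X$. Only the points $w=x+\ep_J$ can contribute. If $x\notin\X^-$, none of them is in $\X^-$. Otherwise $x[1]\in\X^-$, and all of them are. The path uses each direction an even number of times, so it omits some direction $j$. Its word then commutes with $b_j$, and so acts on $s_J$ and $s_{J\cup\{j\}}$ by the same scalar. The terms of \eqref{tau} cancel in pairs.

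A closed path of length $2r-2$ with hull $\lambda x$ takes one step each way in every direction other than $i=i(x)$. Its trace on $S_w$ is $\pm c^{r-1}$ if $\lambda x\subseteq[w[-1],w]$, and zero otherwise. The two such $w$ are $x+\ep_{<i}$ and $x+\ep_{\leq i}$. Only the first is in $\X^-$.
\end{proof}

\begin{theorem}\label{symmetric}
The elements $q_{yx}q_{xz}$, for $x\in\X$ and $y,z\in\lambda x$, form a basis of $U$. The symmetric associative form $(u,v)\mapsto\tau(uv)$ is non-degenerate. Moreover $U$ is super-symmetric, and each $Ue_y$ has Loewy length $2r-1$.
\end{theorem}

\begin{proof}
Fix $y,z\in\X$, and let $x,w$ run over the finite set of vertices whose facets contain both $y$ and $z$. Consider the matrix with entries
\[
\tau(q_{yx}q_{xz}\cdot q_{z\bar w}q_{\bar wy}).
\]
If an entry is nonzero, the hull of the path is a cube in $\X$, and so lies in a facet $F\subseteq\X$ by Lemma~\ref{box}(1). As $x,\bar w\in F$, Lemma~\ref{order} gives $\lambda x\sqsubseteq F\sqsubseteq\lambda w$. If $x=w$, the path has length $2d(x,\bar x)=2r-2$ and hull $\lambda x$, so the entry is $\pm1$.

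The matrix is therefore triangular and invertible. The elements $q_{yx}q_{xz}$ span $e_yUe_z$ by Lemma~\ref{span}. So they form a basis, and no nonzero element of $e_yUe_z$ is orthogonal to $e_zUe_y$.

The length of any path from $y$ to $z$ has the parity of $d(y,z)$. So multiplying $\tau$ by $\sgn(y)$ on $e_yUe_y$ gives a non-degenerate associative form with $(u,v)=(-1)^{\deg u\deg v}(v,u)$, which is super-symmetry.

Our basis elements have degree at most $2r-2$, and $e_y$ pairs non-trivially with an element of $e_yUe_y$ of that degree. Since $U$ is generated in degrees zero and one, $Ue_y$ has Loewy length $2r-1$.
\end{proof}

\section{Highest weight categories}

The basis of $U$ came from the first half of Lemma~\ref{box}. The second half gives a basis of $V$.

\begin{proposition}\label{Vbasis}
The elements $p_{yx}p_{xz}$, for $x\in\X$ and $y,z\in\mu x$, form a basis of $V$. The ideal $Vf_wV$ lies in the span of those with $x\preceq w$.
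\end{proposition}

\begin{proof}
Fix $y,z\in\X$, and work first in the polynomial ring. To a monomial $\alpha^m\beta^n\in\Pi_{z-y}$, with $m,n\in\Z^r_{\geq0}$, attach the box
\[
B=[y-n,y+m]=[z-m,z+n].
\]
It consists of the points $w$ such that $p_{yw}$ divides the monomial. Call the least element $x$ of $B\cap\X$ the \emph{foot} of the monomial, and let $i=i(x)$. By Lemma~\ref{box}(2), the foot is characterised within $B\cap\X$ by
\[
x_j=y_j+m_j=z_j+n_j\quad(j<i),\qquad x_j=y_j-n_j=z_j-m_j\quad(j>i).
\]
Now $x\in B$ says that the monomial is $p_{yx}p_{xz}$ times a monomial in the $\gamma_j$. The displayed equations say that $y,z\in\mu x$, and that no $\gamma_j$ with $j\neq i$ occurs in the extra factor. Hence the monomials in $\Pi_{z-y}$ are listed without repetition as
\[
p_{yx}p_{xz}\,\gamma_{i(x)}^{\,l}\qquad(x\in\X,\ \ y,z\in\mu x,\ \ l\geq0),
\]
and the one displayed has foot $x$.

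Replace $\gamma_i^l$ by $\delta^l$ in this expression. Each additional monomial is divisible by $p_{yx}\gamma_j$ for some $j\neq i$. Its box contains both $x+\ep_j$ and $x-\ep_j$, one of which lies in $\lambda x$, so its foot is $\prec x$. The replacement is thus unitriangular in each degree, and the elements $p_{yx}p_{xz}\delta^l$ form a basis of $\Pi_{z-y}$. Those with $l\geq1$ span $\delta\Pi_{z-y}$, so those with $l=0$ give a basis of $\Lambda_{z-y}=f_yVf_z$.

Finally, $f_yVf_wVf_z$ is spanned by monomials divisible by $p_{yw}$. Their feet are $\preceq w$, and unitriangularity gives the second claim.
\end{proof}

\begin{theorem}\label{hw}
$U\mMod$ is a highest weight category for $\preceq$, and $V\mMod$ is a highest weight category for the opposite order. The standard modules $\Delta_U(x)$ and $\Delta_V(x)$ have bases $\{q_{yx}\mid y\in\lambda x\}$ and $\{p_{yx}\mid y\in\mu x\}$. The elements
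\[
q_{yx}\,\omega(q_{zx})\quad(y,z\in\lambda x),\qquad\qquad p_{yx}\,\omega(p_{zx})\quad(y,z\in\mu x)
\]
form homogeneous cellular bases of $U$ and $V$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{cell}. Its hypotheses hold for $U$ by Theorem~\ref{symmetric} and Lemma~\ref{span}, and for $V$ by Proposition~\ref{Vbasis}.
\end{proof}

\section{Standard Koszulity}

\begin{lemma}\label{resolution}
$\Delta_V(x)$ has a projective resolution with $n$th term
\[
\bigoplus_{w\in\lambda x,\ d(w,x)=n}Vf_w\sh n.
\]
\end{lemma}

\begin{proof}
Let $i=i(x)$ and $\theta=(\beta_1,\dots,\beta_{i-1},\alpha_{i+1},\dots,\alpha_r)$. The sequence $(\theta,\delta)$ is regular in $\Pi$, since $\delta$ has nonzero image $\alpha_i\beta_i$ in the domain $\Pi/(\theta)$. Homogeneous regular sequences may be permuted, so $\theta$ is regular in $\Lambda$. Its Koszul complex therefore resolves
\[
\Lambda/(\theta)=k[\alpha_1,\dots,\alpha_i,\beta_i,\dots,\beta_r]/(\alpha_i\beta_i).
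\]
The free generators of this complex correspond to the products of distinct members of $\theta$, which are the monomials $p_{wx}$ with $w\in\lambda x$.

Take the part of weight $x-y$, and sum over $y\in\X$. Since $\lambda x\subseteq\X$, we obtain a complex of $V$-modules with the stated terms. It resolves a module $M$ with basis $\{p_{yx}\mid y\in\mu x\}$. Now $M$ is the quotient of $Vf_x$ by images of modules $Vf_w\sh1$ with $w\prec x$, so it maps onto $\Delta_V(x)$. By Theorem~\ref{hw}, this map takes a basis to a basis.
\end{proof}

\begin{theorem}\label{koszul}
$U$ and $V$ are Koszul, and Koszul dual to each other. Their standard modules are linear, and $V$ has global dimension $2r-2$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{resolution} and~\ref{adl}, $V$ is Koszul, and hence quadratic. For $y,z\in\X$, write the span of the paths of length two from $y$ to $z$ as $W\oplus W'$, according to whether or not the middle vertex lies in $\X$. Let $T\subseteq W\oplus W'$ be the space of relations of $V_r$, so that $T^\perp$ is the space of relations of $U_r$. The relations of the subalgebra $V$ are $T\cap W$. The relations of the quotient $U$ are the projection of $T^\perp$ to $W$, which is the orthogonal complement of $T\cap W$ in $W$. Therefore $U=V^!\cong E(V_0)$.

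Apply Lemma~\ref{linear} to $Vf_x$. Since $E(Vf_x)$ is the simple $U$-module at $x$, we find that $U$ is Koszul. Its dual is $U^!=V$.

Apply the same lemma to $\Delta_V(x)$. The module $E(\Delta_V(x))$ is linear, and in particular is generated in degree zero. By Lemma~\ref{resolution} it has one basis vector at each $w\in\lambda x$, in degree $d(w,x)$. So it is a quotient of $Ue_x$ supported on vertices $\preceq x$, and hence a quotient of $\Delta_U(x)$. Both have dimension $2^{r-1}$, so $\Delta_U(x)\cong E(\Delta_V(x))$ is linear.

Each $Ue_y$ has top degree $2r-2$, so each simple $V$-module, left or right, has projective dimension $2r-2$. Thus $\Tor_n^V(V_0,-)=0$ for $n>2r-2$, and no minimal resolution in $V\mMod$ is longer.
\end{proof}

\section{Derived equivalences}

\subsection{Removing a cube}
Let $z$ be a maximal element of $\X$ for $\leq$. Any element of $\X^-$ above $z$ lies in $\X$, so $z$ is also maximal in $\X^-$. Put $z'=z[-1]$ and $K=[z',z]$. The ideal $\X^-\setminus\{z\}$ defines the Cubist subset
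\[
\X'=(\X\setminus\{z\})\cup\{z'\},
\]
called the \emph{flip} of $\X$ at $z$. Note that $K\cap\X=K\setminus\{z'\}$. Write $U'=U_{\X'}$, and let $\tau'$ be its trace. By \eqref{tau}, we have on $U_r$ the identity
\begin{equation}\label{difference}
\tau'=\tau-\sgn(z)\,\chi_z.
\end{equation}

\begin{lemma}\label{corner}
There is a $k[c]$-linear surjection of right $U_r$-modules $\rho:S_z\to e_zU$ with $\rho(s_J)=q_{z,z-\ep_J}$. The spaces $e_zUe_x$ and $e_xUe_z$ have dimension $r-d(z,x)$ if $x\in K$, and vanish otherwise.
\end{lemma}

\begin{proof}
Moving the letters $a_j$ to the left shows that $R/\sum_ja_jR$ is spanned over $k[c]$ by the products $b_{j_1}\cdots b_{j_n}$ with $j_1<\dots<j_n$. The map $1\mapsto s_\emptyset$ takes these to the basis of $S$, so $R/\sum_ja_jR\cong S$.

No point $z+\ep_j$ lies in $\X$. It follows that $e_zU$ is the quotient of $S_z$ by the submodule generated by all $S_ze_x$ with $x\notin\X$, that is, by $s_{\{1,\dots,r\}}$. This submodule is $\bigoplus_Jc^{r-|J|}k[c]s_J$. This gives the dimension of $e_zUe_x$, and $\omega$ gives that of $e_xUe_z$.
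\end{proof}

\subsection{The tilting complexes}
Consider the complex of $U$-$U_r$-bimodules
\[
\Gamma=\bigl(Ue_z\otimes_{k[c]}S_z\longrightarrow U\bigr),\qquad u\otimes s\mapsto u\rho(s),
\]
in cohomological degrees $-1$ and $0$. For $x\in\Z^r$ put $\Gamma_x=\Gamma e_x$. Explicitly,
\[
\Gamma_x=
\begin{cases}
\bigl(Ue_z\sh{d(z,x)}\xrightarrow{\ \cdot\, q_{zx}\ }Ue_x\bigr)&\text{if }x\in K,\\
Ue_x&\text{otherwise.}
\end{cases}
\]
These are the complexes of \cite[\S8.2]{CT}.

\begin{lemma}\label{tilting}
The complexes $\Gamma_x$ satisfy the hypotheses of Theorem~\ref{rickard}.
\end{lemma}

\begin{proof}
Generation is clear, since $\Gamma_{z'}=Ue_z\sh r[1]$. As $\rho$ is onto, $e_zH^0(\Gamma)=0$. So every map from a shift of $Ue_z$ to $\Gamma_y^0$ lifts to $\Gamma_y^{-1}$, which gives the vanishing for $m=1$.

A chain map $\Gamma_x\sh n\to\Gamma_y[-1]$ is given by a map from $H^0(\Gamma_x)\sh n$ to a shift of $Ue_z$. Its image is killed by $e_z$. By the non-degeneracy of $\tau$, no nonzero submodule of $Ue_z$ is killed by $e_z$, so the map is zero. For $|m|>1$ there are no nonzero chain maps.
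\end{proof}

\subsection{The endomorphism ring}

\begin{theorem}\label{flip}
There is a triangle equivalence $D^b(U'\mMod)\to D^b(U\mMod)$ which commutes with grading shifts and takes $U'e_x$ to $\Gamma_x$, for all $x\in\Z^r$.
\end{theorem}

\begin{proof}
Let $\EE$ be the algebra of Theorem~\ref{rickard}. The right action of $U_r$ on $\Gamma$ gives a graded homomorphism $U_r\to\EE$. If $x\notin\X'$, then $\Gamma_x$ is zero or (for $x=z$) contractible. So we obtain a homomorphism $\Phi:U'\to\EE$.

We first show that $\tau'$ vanishes on the ideal $\ker\Phi$. Let $u\in e_xU_re_x$ act on $\Gamma_x$ by a null-homotopic map. If $x\notin K$, then $u=0$ in $U$ and $\chi_z(u)=0$, so $\tau'(u)=0$ by \eqref{difference}. If $x\in K$, then $u$ acts on $S_ze_x$ by a polynomial $g(c)$. A homotopy is an element $h\in e_xUe_z$ such that $u=hq_{zx}$ and $g(c)e_z=q_{zx}h$ in $U$. Hence
\[
\tau(u)=\tau(g(c)e_z)=\sgn(z)\,\chi_z(u),
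\]
where the second equality holds because $z$ is the only $w\in\X^-$ with $S_we_z\neq0$. Again $\tau'(u)=0$. Since $\tau'$ is non-degenerate, $\Phi$ is injective.

Now we count dimensions. By Lemma~\ref{tilting}, $\dim e_x\EE e_y$ is the Euler characteristic of the complex of homomorphisms, of all internal degrees, from $\Gamma_x$ to $\Gamma_y$. By Lemma~\ref{corner} this is $\dim e_xUe_y+\eta(x,y)$, where for $x,y\in K$
\[
\eta(x,y)=r-(r-d(z,x))-(r-d(z,y))=d(z,x)+d(z,y)-r,
\]
and $\eta(x,y)=0$ otherwise. Thus
\begin{equation}\label{ineq}
\dim e_xU'e_y\leq\dim e_x\EE e_y=\dim e_xUe_y+\eta(x,y)\qquad(x,y\in\Z^r).
\end{equation}

The negative of a Cubist subset is Cubist: $-\X$ has ideal $\{x\mid(-x)[1]\notin\X^-\}$. The substitution $x\mapsto-x$, $a_j\leftrightarrow b_j$ identifies the corresponding algebras. Moreover $z'$ is minimal in $\X'$, and $-\X$ is the flip of $-\X'$ at $-z'$. So \eqref{ineq} has a counterpart with $U$ and $U'$ interchanged and $z$ replaced by $z'$. As $d(z',x)=r-d(z,x)$ on $K$, it reads
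\[
\dim e_xUe_y\leq\dim e_xU'e_y-\eta(x,y).
\]
Equality therefore holds in \eqref{ineq}, and $\Phi$ is an isomorphism.

Theorem~\ref{rickard} now gives an equivalence of derived categories. Each $\Gamma_x$ is built from at most two of the $Ue_y$, and conversely, with shifts bounded independently of $x$. So the equivalence and its inverse preserve the property of having bounded cohomology which lies in $U'\mMod$, respectively $U\mMod$.
\end{proof}

\section{Formulae}

We end with the identity from which the original proof sets out. Let $D_U(q)$ be the $\X\times\X$ matrix with $(x,y)$-entry $q^{d(x,y)}$ if $y\in\lambda x$, and zero otherwise. Define $D_V(q)$ in the same way from $\mu x$. By Theorem~\ref{hw}, these are the graded decomposition matrices. The graded Cartan matrices $C_U(q)$ and $C_V(q)$ record the Hilbert series of the spaces $e_yUe_z$ and $f_yVf_z$.

\begin{corollary}\label{formulae}
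We have $C_U(q)=D_U(q)^TD_U(q)$ and $C_V(q)=D_V(q)^TD_V(q)$, and
\[
D_U(-q)\,D_V(q)^T=1,\qquad C_U(-q)\,C_V(q)=1.
\]
\end{corollary}

\begin{proof}
The matrices over $\Z[[q]]$ whose $(x,y)$-entry is divisible by $q^{d(x,y)}$ form a ring, in which every matrix congruent to $1$ modulo $q$ is invertible. The first two formulae count the cellular bases. Lemma~\ref{resolution} gives $D_U(-q)C_V(q)=D_V(q)$, and cancelling $D_V(q)$ gives the third formula. The fourth follows from the other three.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory \textbf{6} (2003), 97--117.

\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand and G.~M.~Ziegler, \emph{Bier spheres and posets}, arXiv:math/0311356.

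\bibitem{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, \emph{Gale duality and Koszul duality}, Adv. Math. \textbf{225} (2010), 2002--2049.

\bibitem{CT} J.~Chuang and W.~Turner, \emph{Cubist algebras}, Adv. Math. \textbf{217} (2008), 1614--1670; arXiv:0710.5457.

\bibitem{DR} J.~Du and H.~Rui, \emph{Based algebras and standard bases for quasi-hereditary algebras}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3207--3235.

\bibitem{EM} J.~N.~Eberhardt and C.~Mautner, \emph{Koszul duality and determinant formulas for affine hyperplane arrangements}, arXiv:2611.13050.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.

\bibitem{GM} E.~L.~Green and R.~Mart\'{\i}nez-Villa, \emph{Koszul and Yoneda algebras}, CMS Conf. Proc. \textbf{18} (1996), 247--297; part II, CMS Conf. Proc. \textbf{24} (1998), 227--244.

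\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{KM} E.~Kowalenko and C.~Mautner, \emph{Category $\mathcal O$ for oriented matroids}, arXiv:2102.11320.

\bibitem{MOS} V.~Mazorchuk, S.~Ovsienko and C.~Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1129--1172.

\bibitem{MW} M.~McBreen and B.~Webster, \emph{Homological mirror symmetry for hypertoric varieties I}, arXiv:1804.10646.

\bibitem{Peach} M.~Peach, \emph{Rhombal algebras and derived equivalences}, Ph.D. thesis, University of Bristol, 2004.

\bibitem{Rickard} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{SV} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Tilting bundles on hypertoric varieties}, arXiv:1805.05285.

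\bibitem{Turner} W.~Turner, \emph{Cubes and cohomology}, preprint.

\bibitem{Zhou} F.~Zhou, \emph{BGG resolutions, Koszulity, and stratifications}, lecture slides, Columbia University, 2024.

\end{thebibliography}

\end{document}
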